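\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Av}{\overline{\mathrm{Av}}}

\begin{document}

\title{Mean equicontinuity and discrete spectrum by averaging over Besicovitch balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Ramos and Marcus that, for ergodic actions of locally compact abelian groups on compact metric spaces, discrete spectrum is equivalent to $\mu$-mean equicontinuity and to three related conditions. The main step is to average a function over the $\varepsilon$-balls of a Besicovitch pseudometric. The averaging operator is compact and commutes with the action, so the average lies in the closed span of the eigenfunctions. By Fatou's lemma it is within $\varepsilon$ of the original function. The proof uses neither almost periodic functions nor the Halmos--von Neumann theorem.
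\end{abstract}

\tableofcontents

\bigskip

Consider a homeomorphism $T$ of a compact metric space $(X,d)$ and an ergodic measure $\mu$. One can compare two orbits by their average distance $\limsup\frac1n\sum_{i=1}^{n}d(T^ix,T^iy)$, known as the Besicovitch pseudometric. The system is $\mu$-mean equicontinuous if, on compact sets of measure as close to one as we like, nearby points have orbits at small average distance. It has discrete spectrum if its eigenfunctions span $L^2(X,\mu)$.

Garc\'ia-Ramos \cite{GR} proved that these two properties coincide for $\mathbb{Z}^d$-actions. Garc\'ia-Ramos and Marcus \cite{GM} extended this to locally compact abelian groups, including $\mathbb{R}^d$, and added equivalent conditions in terms of individual functions. The purpose of this paper is to give a simpler proof of their five-part theorem (Theorem \ref{main}).

The harder half of the theorem asks us to produce eigenfunctions. The usual route is to show first that orbits of functions are precompact in $L^2$, and then to appeal to the structure theory of almost periodic functions. Here we write down the approximating function directly. Let $d_f$ be the root mean square distance between the values of $f$ along two orbits, and replace $f(x)$ by the mean of $f$ over the $d_f$-ball of radius $\varepsilon$ about $x$. If these balls have positive measure, the new function is in the closed span of the eigenfunctions and is $\varepsilon$-close to $f$. Apart from basic measure theory and linear algebra, the whole proof uses only the spectral theorem for compact self-adjoint operators and one application of the pointwise ergodic theorem.

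In Section \ref{measure} we prove two estimates for $d_f$ that involve no topology. In Section \ref{hybrid} we deduce the theorem by a single cycle of implications, and we note that the same estimates give the results of \cite{GM} about a single function. In Section \ref{earlier} we compare the argument with earlier ones and say which ideas are borrowed.

\bigskip

Throughout, $(\G,+)$ is a locally compact abelian group with Haar measure $\nu$. We fix a \textbf{F\o lner sequence} $\{F_n\}$, so $0<\nu(F_n)<\infty$ and $\nu((j+F_n)\bigtriangleup F_n)/\nu(F_n)\to0$ for each $j\in\G$. For measurable $\alpha:\G\to[0,\infty)$ we write
\[
\Av_j\,\alpha(j):=\limsup_{n\to\infty}\frac{1}{\nu(F_n)}\int_{F_n}\alpha(j)\,d\nu(j).
\]
The \textbf{upper density} of $S\subset\G$ is $\overline{D}(S):=\Av_j\,1_S(j)$. The functional $\Av$ is monotone and subadditive. By the F\o lner property, it is translation invariant on bounded functions.

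\section{Measure theoretic estimates}\label{measure}

By an \textbf{ergodic $\G$-MPS} $(X,\mu,T)$ we mean a jointly measurable action $(j,x)\mapsto T^jx$ that preserves a probability measure $\mu$ and whose invariant measurable sets have measure $0$ or $1$. The Koopman operators $U^jf:=f\circ T^j$ are commuting unitary operators on $L^2(X,\mu)$, whose norm we denote by $\Vert\cdot\Vert$. Elements of $L^2$ are represented by measurable functions defined everywhere. The choice of representative will not matter.

As in \cite{GM}, we take $\{F_n\}$ to satisfy the \textbf{pointwise ergodic theorem}: for each $g\in L^1(X,\mu)$,
\[
\lim_{n\to\infty}\frac{1}{\nu(F_n)}\int_{F_n}g(T^jx)\,d\nu(j)=\int g\,d\mu\quad\text{for almost every }x.
\]
The cubes $[-n,n]^d$ in $\mathbb{Z}^d$ or $\mathbb{R}^d$ have this property; see \cite{Lin} for general groups.

\subsection{Eigenfunctions and pseudometrics}

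\begin{definition}
A non-zero $\phi\in L^2(X,\mu)$ is an \textbf{eigenfunction} if there is $w:\G\to S^1$ with $U^j\phi=w(j)\phi$ for all $j$. We write $H_e$ for the closed linear span of the eigenfunctions. The system has \textbf{discrete spectrum} if $L^2(X,\mu)$ has an orthonormal basis of eigenfunctions.
\end{definition}

The function $w(j)=\langle U^j\phi,\phi\rangle/\Vert\phi\Vert^2$ is a measurable homomorphism, so it is automatically a continuous character \cite[\S22]{HR}. Eigenfunctions with different characters are orthogonal. Hence $H_e$ has an orthonormal basis of eigenfunctions, and discrete spectrum means that $H_e=L^2(X,\mu)$.

\begin{definition}
For $f\in L^2(X,\mu)$ and $x,y\in X$ let
\begin{align*}
d_f(x,y)&:=\left(\Av_j\,|f(T^jx)-f(T^jy)|^2\right)^{1/2}\in[0,\infty],\\
\rho_f(x,y)&:=\inf\left\{\eta>0:\overline{D}\{j:|f(T^jx)-f(T^jy)|>\eta\}<\eta\right\}.
\end{align*}
\end{definition}

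By Chebyshev's inequality, every $\eta$ with $\eta^3>d_f(x,y)^2$ belongs to the set defining $\rho_f(x,y)$. For an indicator function, both quantities can be read off from the set of times at which the two orbits disagree. Thus
\begin{equation}\label{rho}
\rho_f^3\leq d_f^2,\qquad
\rho_{1_B}(x,y)=d_{1_B}(x,y)^2=\Av_j\,|1_B(T^jx)-1_B(T^jy)|.
\end{equation}

\subsection{Averaging over balls}

The following proposition is the main step of the paper.

\begin{proposition}\label{average}
Let $(X,\mu,T)$ be an ergodic $\G$-MPS, $f$ a bounded measurable function and $\varepsilon>0$. Suppose that $d_f\leq\varepsilon$ on $A\times A$ for some set $A$ of positive measure. Then $\operatorname{dist}(f,H_e)\leq\varepsilon$.
\end{proposition}

\begin{proof}
The set $R:=\{(x,y):d_f(x,y)\leq\varepsilon\}$ is measurable and symmetric, and $c:=(\mu\times\mu)(R)\geq\mu(A)^2>0$. Since $f$ is bounded, the F\o lner property makes $R$ invariant under every $T^j\times T^j$. So the balls $R_x:=\{y:(x,y)\in R\}$ satisfy $R_{T^jx}=T^jR_x$. By ergodicity $\mu(R_x)$ is almost everywhere constant, and by Fubini's theorem the constant is $c$. For $g\in L^2(X,\mu)$ define
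\[
Kg(x):=\frac1c\int_{R_x}g\,d\mu .
\]

First we show that $Kf\in H_e$. The kernel $1_R/c$ is bounded, real and symmetric, so $K$ is compact and self-adjoint. By the spectral theorem, the range of $K$ lies in the closed span of the finite-dimensional spaces $\ker(K-\lambda)$, $\lambda\neq0$. Since $R_{T^jx}=T^jR_x$, the operator $K$ commutes with every $U^j$, so the $U^j$ preserve each of these spaces. Commuting unitary matrices are simultaneously diagonalizable. Hence each of these spaces is spanned by eigenfunctions, and $Kf\in H_e$.

Now we show that $\Vert f-Kf\Vert\leq\varepsilon$. For almost every $x$, the number $f(x)-Kf(x)$ is the mean of $f(x)-f(y)$ over $y\in R_x$. Jensen's inequality and the invariance of $R$ give, for every $j\in\G$,
\[
c\,\Vert f-Kf\Vert^2\leq\int_R|f(x)-f(y)|^2\,d(\mu\times\mu)=\int_R|f(T^jx)-f(T^jy)|^2\,d(\mu\times\mu).
\]
Average over $j\in F_n$, exchange the two integrals, and let $n\to\infty$. The integrands are uniformly bounded, so Fatou's lemma for $\limsup$ yields
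\[
c\,\Vert f-Kf\Vert^2\leq\int_Rd_f^2\,d(\mu\times\mu)\leq c\,\varepsilon^2 .
\]
\end{proof}

\subsection{Sums of eigenfunctions}

The estimate in the other direction is a standard truncation argument.

\begin{proposition}\label{truncate}
Let $(X,\mu,T)$ be an ergodic $\G$-MPS and $f\in H_e$. There exist measurable functions $\phi_k$, numbers $r_N\to0$ and a set $Y$ of full measure such that
\[
d_f(x,y)\leq r_N+\sum_{k=1}^N|\phi_k(x)-\phi_k(y)|\quad\text{for all }x,y\in Y\text{ and }N\geq1 .
\]
\end{proposition}

\begin{proof}
Write $f=\sum_{k\geq1}\phi_k$ in $L^2$, where $U^j\phi_k=w_k(j)\phi_k$ for characters $w_k$ (some $\phi_k$ may be zero). Put $h_N:=f-\sum_{k\leq N}\phi_k$. By the pointwise ergodic theorem and Fubini's theorem respectively, there is a set $Y$ of full measure such that, for all $x\in Y$ and all $N$ and $k$,
\[
\Av_j\,|h_N(T^jx)|^2=\Vert h_N\Vert^2,\qquad
\phi_k(T^jx)=w_k(j)\phi_k(x)\ \text{ for a.e. }j\in\textstyle\bigcup_nF_n .
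\]
If $x,y\in Y$, then for almost every $j\in\bigcup_nF_n$ we have
\[
|f(T^jx)-f(T^jy)|\leq|h_N(T^jx)|+|h_N(T^jy)|+\sum_{k=1}^N|\phi_k(x)-\phi_k(y)| .
\]
Minkowski's inequality on each $F_n$ gives the result with $r_N:=2\Vert h_N\Vert$.
\end{proof}

\section{Measure theoretic and topological consequences}\label{hybrid}

An \textbf{ergodic $\G$-TDS} is an ergodic $\G$-MPS in which $(X,d)$ is a compact metric space, $\mu$ is a Borel measure and each $T^j$ is continuous. Its \textbf{Besicovitch pseudometric} is
\[
d_b(x,y):=\Av_j\,d(T^jx,T^jy).
\]

\subsection{$\mu$-Mean equicontinuity and discrete spectrum}

The following notions are those of \cite{GR,GM}.

\begin{definition}
Let $(X,\mu,T)$ be an ergodic $\G$-TDS.

$\cdot$ It is \textbf{$\mu$-mean equicontinuous} if each $\tau>0$ admits a compact set $M$ with $\mu(M)\geq1-\tau$ and the following property: for each $\varepsilon>0$ there is $\delta>0$ such that $d_b(x,y)\leq\varepsilon$ for all $x,y\in M$ with $d(x,y)\leq\delta$.

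$\cdot$ It is \textbf{$\mu$-$f$-mean equicontinuous}, where $f\in L^2(X,\mu)$, if the same holds with $\rho_f$ in place of $d_b$.

$\cdot$ It is \textbf{$\mu$-mean sensitive} if, for some $\varepsilon>0$, every Borel set of positive measure contains points $x,y$ with $d_b(x,y)>\varepsilon$.
\end{definition}

\begin{theorem}[Garc\'ia-Ramos and Marcus]\label{main}
For an ergodic $\G$-TDS $(X,\mu,T)$ the following five properties are equivalent:

$1)$ $\mu$-mean equicontinuity.

$2)$ $\mu$-$1_B$-mean equicontinuity for all Borel sets $B$.

$3)$ $\mu$-$f$-mean equicontinuity for all $f\in L^2(X,\mu)$.

$4)$ Discrete spectrum.

$5)$ Failure of $\mu$-mean sensitivity.
\end{theorem}

\begin{proof}
Rescaling the metric changes none of the properties, so assume $d\leq1$.

\medskip
$1)\Rightarrow5)$

Take $M$ for $\tau=1/2$. Given $\varepsilon>0$, take the corresponding $\delta$ and split $M$ into finitely many Borel sets of diameter at most $\delta$. One of them, $A$, has positive measure, and $d_b\leq\varepsilon$ on $A\times A$.

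\medskip
$5)\Rightarrow4)$

Let $f$ be $1$-Lipschitz. Then $|f(u)-f(v)|^2\leq d(u,v)$, so $d_f^2\leq d_b$. For each $\varepsilon>0$, property $5)$ provides a set $A$ of positive measure with $d_b\leq\varepsilon^2$ on $A\times A$. Proposition \ref{average} gives $\operatorname{dist}(f,H_e)\leq\varepsilon$, and therefore $f\in H_e$. Lipschitz functions are dense in $L^2(X,\mu)$, so $H_e=L^2(X,\mu)$.

\medskip
$4)\Rightarrow3)$

Let $f\in L^2(X,\mu)=H_e$ and $\tau>0$, and take $\phi_k$, $r_N$ and $Y$ from Proposition \ref{truncate}. By Lusin's theorem there is a compact set $M\subset Y$ with $\mu(M)\geq1-\tau$ on which every $\phi_k$ is continuous, hence uniformly continuous. Given $\varepsilon>0$, choose $N$ with $r_N\leq\varepsilon/2$. Then choose $\delta$ such that $\sum_{k\leq N}|\phi_k(x)-\phi_k(y)|\leq\varepsilon/2$ for all $x,y\in M$ with $d(x,y)\leq\delta$. For such points $d_f(x,y)\leq\varepsilon$, and so $\rho_f(x,y)\leq\varepsilon^{2/3}$ by (\ref{rho}).

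\medskip
$3)\Rightarrow2)$

Take $f=1_B$.

\medskip
$2)\Rightarrow1)$

For each $m\geq1$ let $\mathcal{P}_m$ be a finite Borel partition of $X$ into sets of diameter at most $1/m$. Then $d(u,v)\leq1/m+\sum_{B\in\mathcal{P}_m}|1_B(u)-1_B(v)|$ for all $u,v$. Averaging along a pair of orbits and using (\ref{rho}), we get
\[
d_b(x,y)\leq\frac1m+\sum_{B\in\mathcal{P}_m}\rho_{1_B}(x,y).
\]
Let $\tau>0$ and list the atoms of all the $\mathcal{P}_m$ as $B_1,B_2,\dots$. Property $2)$ gives for each $1_{B_i}$ a compact set $M_i$ of measure at least $1-2^{-i}\tau$. The set $M:=\bigcap_iM_i$ is compact and $\mu(M)\geq1-\tau$. Given $\varepsilon>0$, fix $m\geq2/\varepsilon$. The sum above has finitely many terms, so there is $\delta>0$ such that it is at most $\varepsilon/2$ for all $x,y\in M$ with $d(x,y)\leq\delta$. For such points $d_b(x,y)\leq\varepsilon$.
\end{proof}

\begin{remark}
The proof of $4)\Rightarrow3)$ bounds $d_f$ itself. In view of (\ref{rho}), the theorem therefore also holds if $\mu$-$f$-mean equicontinuity is defined with $d_f$ instead of $\rho_f$. This implication is also the only one that uses the pointwise ergodic theorem.
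\end{remark}

\subsection{A single function}

The proof of Theorem \ref{main} is complete. We add that the two propositions also recover the results of \cite{GM} for one function at a time.

\begin{definition}
A function $f\in L^2(X,\mu)$ belongs to $H_{ms}$ if, for some $\varepsilon>0$, every set of positive measure contains points $x,y$ with $d_f(x,y)>\varepsilon$. It belongs to $H_{me}$ if the system is $\mu$-$f$-mean equicontinuous.
\end{definition}

\begin{corollary}
For an ergodic $\G$-MPS we have $H_e=H_{ms}^c$. For an ergodic $\G$-TDS we also have $H_e=H_{me}$.
\end{corollary}

\begin{proof}
Let $f\in H_e$ and $\varepsilon>0$. In Proposition \ref{truncate} choose $N$ with $r_N\leq\varepsilon/2$, and cover $\mathbb{C}^N$ by countably many Borel sets of $\ell^1$-diameter at most $\varepsilon/2$. The preimage of one of them under $(\phi_1,\dots,\phi_N)$ meets $Y$ in a set $A$ of positive measure, and $d_f\leq\varepsilon$ on $A\times A$. Hence $f\notin H_{ms}$. For a TDS, the proof of $4)\Rightarrow3)$ shows that $f\in H_{me}$.

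Conversely, suppose that $f\notin H_{ms}$ or that $f\in H_{me}$. Then there are sets $A$ of positive measure such that $d_f$, respectively $\rho_f$, is as small as we like on $A\times A$ (in the second case argue as in $1)\Rightarrow5)$). Let $f_t$ be $f$ followed by the nearest point projection onto the disc $\{|z|\leq t\}$. Since $|f_t(u)-f_t(v)|\leq\min\{2t,|f(u)-f(v)|\}$, we have
\[
d_{f_t}\leq d_f\qquad\text{and}\qquad d_{f_t}^2\leq\rho_f^2+4t^2\rho_f .
\]
In either case Proposition \ref{average} gives $f_t\in H_e$ for every $t$. As $t\to\infty$ we have $f_t\to f$ in $L^2$, so $f\in H_e$.
\end{proof}

\medskip
In \cite{GM} this result is phrased in terms of the almost periodic functions, that is, those with precompact orbit in $L^2$. It is classical that these are exactly the elements of $H_e$.

\section{Relationship to earlier proofs}\label{earlier}

The proof in \cite{GM} identifies the almost periodic functions with $H_{ms}^c$ and quotes their description by eigenfunctions. It reaches $H_{me}$ through mean expansivity and a separability argument. It then uses the Halmos--von Neumann theorem, together with two results of \cite{GR}: the invariance of $\mu$-mean equicontinuity under isomorphism, and the dichotomy between properties $1)$ and $5)$. None of these steps is needed above, and the dichotomy comes out of the cycle.

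Several other approaches are known. Boundedness of the complexity of averaged metrics characterizes discrete spectrum \cite{VPZ,HLTXY}, and this leads to mean equicontinuity for single maps \cite{HLTXY} and for countable amenable groups \cite{YZZ}. A version for finite partitions, with further references, is in \cite{LYZ}. El Abdalaoui and Nerurkar \cite{AN} argue with an enveloping semigroup of Koopman operators. Lenz \cite{Lenz} and Lenz, Spindeler and Strungaru \cite{LSS} characterize discrete spectrum by Bohr almost periodicity of $j\mapsto\int d(x,T^jx)\,d\mu$ and by mean almost periodicity of generic points. These approaches reach discrete spectrum through some form of almost periodicity, which a separate theorem converts into eigenfunctions. Proposition \ref{average} replaces both stages. Several of these papers treat non-ergodic measures or non-abelian groups, which we have not considered.

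Much of what we use is borrowed. Proposition \ref{truncate} and its combination with Lusin's theorem follow the argument in \cite[Section 2]{YZZ} and \cite[Proposition 3.14]{AN}. The fact that almost all balls have the same measure is used in \cite{GR,GM}. Obtaining finite-dimensional invariant subspaces from an invariant kernel goes back to Peter and Weyl \cite{PW}, whose proof is the model for Proposition \ref{average}, and is standard in ergodic theory (see \cite{Fur}). The closest construction we know is that of Das and Giannakis \cite{DG}. In order to compute eigenfunctions of flows from data, they form a compact Markov operator from a Gaussian function of the time-averaged distance and show that its range lies in $H_e$. What we add is the second half of the proof of Proposition \ref{average}: when the balls have positive measure, averaging over them moves $f$ by at most their radius. We have not found this way of proving Theorem \ref{main} in the literature.

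\end{document}
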